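\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pre}{\preccurlyeq}
\newcommand{\lk}{\operatorname{lk}_{12}}
\newcommand{\PMod}{\operatorname{PMod}}

\title[Nielsen--Thurston classification of four-strand braids]
{A short proof of the quadratic-time Nielsen--Thurston classification
of four-strand braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F10, 20F65}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calvez and Wiest that the
Nielsen--Thurston type of a four-strand braid can be computed in quadratic
time. The proof rests on one observation about fractions. If a 4-braid is
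conjugate to a 3-braid and is written in lowest terms as $a^{-1}b$, with $a$
and $b$ positive, then $ba^{-1}$ involves only three consecutive strands,
outside one explicit family of exceptions. No summit sets, train tracks or
curve complexes are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
By the Nielsen--Thurston classification, a braid is periodic, reducible or
pseudo-Anosov. Its type can be determined with train tracks \cite{BH} or with
Garside theory \cite{BGN,LeeLee,GMW}, and in both settings the difficulty is to
bound the running time. For four strands, Calvez and Wiest obtained the
following result, of which this paper gives a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{main}
There is an algorithm which, given a word of length $\mathfrak l$ in the Artin
generators $\sigma_1^{\pm1},\sigma_2^{\pm1},\sigma_3^{\pm1}$ of $B_4$,
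determines in time $O(\mathfrak l^2)$ whether the braid it represents is
periodic, reducible or pseudo-Anosov.
\end{theorem}

The proof in \cite{CW} conjugates the braid into its super summit set and shows
that an essential reduction curve surrounding three punctures is then round or
almost round. This requires a rigidity statement for the inner 3-braid, followed
by a study of the action of permutation braids on sixteen curves. Calvez
\cite{Calvez} later proved that a quadratic algorithm exists for any fixed
number of strands. He used the results of \cite{GMW}, the existence of rigid
conjugates for powers of pseudo-Anosov braids, and the linear conjugator bound
of Masur and Minsky. For general surfaces, Bell and Webb \cite{BW} and Baroni
\cite{Baroni} gave polynomial algorithms based on the geometry of the curve
graph. A quadratic algorithm using measured foliations was announced by
Margalit, Strenner and Yurtta\c{s} \cite{MSY}; see also \cite{MSTY}.

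Our proof is specific to four strands. From Garside theory it uses only least
common multiples and fractions in lowest terms. The algorithm rewrites its input
in linear time, reduces ten fractions, and looks at which letters occur in the
results. We keep one idea of \cite{CW}, namely to regard the boundary of the
disk as a fifth puncture and to let each puncture in turn play the role of the
boundary. No result of \cite{CW} is used in the proof.

The rest of this section collects standard facts and states the key result,
Proposition~\ref{key}. We deduce Theorem~\ref{main} from it in
Section~\ref{S:deduce} and prove it in Section~\ref{S:proof}.
Section~\ref{S:examples} contains examples and remarks.

\subsection{Reducible braids}
A reference for this subsection is \cite{FM}. We view $B_4$ as the mapping class
group of a disk $D_4$ with four punctures on its horizontal diameter. We write
$P_4$ for the pure braid group and $\Delta$ for the half twist. The braid
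$\Delta^2$ is central, and conjugation by $\Delta$ sends $\sigma_i$ to
$\sigma_{4-i}$. A \emph{curve} is an isotopy class of simple closed curves
surrounding two or three punctures. The image of a curve $\mathcal C$ under $x$
is written $\mathcal C*x$.

A braid is \emph{periodic} if one of its nonzero powers lies in
$\langle\Delta^2\rangle$. As in \cite{CW}, we call it \emph{reducible} if it is
not periodic and preserves a nonempty family of disjoint curves. Such a family
has at most two members. The Nielsen--Thurston theorem says that the remaining
braids are exactly the pseudo-Anosov ones, and no nonzero power of a
pseudo-Anosov braid preserves a curve.

The two standard copies of $B_3$ in $B_4$,
$$H=\langle\sigma_1,\sigma_2\rangle\qquad\text{and}\qquad
  H'=\langle\sigma_2,\sigma_3\rangle,$$
preserve the circles around the punctures $1,2,3$ and $2,3,4$, respectively.

Collapsing $\partial D_4$ to a puncture, numbered $5$, gives a five-punctured
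sphere $S$. The curves of $D_4$ become the essential curves of $S$, each of which
separates two punctures from the other three. Let $\PMod(S)$ be the group of
mapping classes of $S$ which fix every puncture. We use the following classical
facts.
\begin{itemize}
\item[(a)] The natural map $\pi\colon P_4\to\PMod(S)$ is onto, with kernel
$\langle\Delta^2\rangle$. The group $\PMod(S)$ is torsion-free, being an
extension of a free group by a free group.
\item[(b)] The quotient of $P_3$ by its centre is freely generated by
$\sigma_1^2$ and $\sigma_2^2$.
\item[(c)] A braid preserving the circle around the punctures $1,2,3$ has the
form $y\Delta^{2k}$ with $y\in H$ and $k\in\mathbb Z$.
\item[(d)] A nontrivial power of a Dehn twist of $S$ determines the twisting
curve.
\end{itemize}

\subsection{Garside theory}
References for this subsection are \cite{Garside} and \cite[Chapter~9]{Epstein}.
A braid is \emph{positive} if it is a possibly empty product of the $\sigma_i$.
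Every braid becomes positive after multiplication by a large power of
$\Delta^2$. For positive $a$ and $b$ we write $a\pre b$, and call $a$ a
\emph{prefix} of $b$ and $b$ a \emph{multiple} of $a$, if $a^{-1}b$ is positive.
Any two positive braids have a greatest common prefix and a least common
multiple. The latter is written $a\vee b$ and satisfies
$$ca\vee cb=c(a\vee b),\qquad \sigma_1\vee\sigma_3=\sigma_1\sigma_3,\qquad
  \sigma_i\vee\sigma_{i+1}=\sigma_i\sigma_{i+1}\sigma_i .$$

\begin{theorem}[{Thurston \cite[Chapter~9]{Epstein}}]\label{fractions}
Every $z\in B_4$ has a unique expression $z=a^{-1}b$ in which $a$ and $b$ are
positive and have no nontrivial common prefix. From a word of length $m$ for $z$
one can compute, in time $O(m^2)$, positive words of length $O(m)$ for $a$
and~$b$.
\end{theorem}

We call this expression the \emph{reduced fraction} of $z$. It is also known as
the mixed canonical form or $np$-normal form.

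Let $H^+$ be the monoid generated by $\sigma_1$ and $\sigma_2$. Two positive
words for the same braid are connected by a sequence of braid relations, so they
involve the same letters. Hence, if a product of positive braids lies in $H^+$,
so does each factor. Every element of $H\cong B_3$ can be written $a^{-1}b$ with
$a,b\in H^+$, and cancelling the greatest common prefix gives:
\begin{itemize}
\item[(e)] A braid lies in $H$ if and only if $\sigma_3$ does not occur in its
reduced fraction. Likewise, it lies in $H'$ if and only if $\sigma_1$ does not
occur.
\end{itemize}

\begin{definition}[\cite{GMM}]
The \emph{swap} of a braid $z$ with reduced fraction $a^{-1}b$ is its conjugate
$\phi(z)=ba^{-1}=aza^{-1}$.
\end{definition}

Our key result is that a single swap detects conjugacy into $H$.

\begin{proposition}\label{key}
Suppose that $z\in B_4$ is conjugate to an element of $H$, but not to any braid
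$\sigma_1^p\sigma_2^q$ with $p,q\in\mathbb Z$. Then $\phi(z)\in H\cup H'$.
\end{proposition}

This statement has two close predecessors. Gonz\'alez-Meneses and Marin
\cite{GMM} introduced the swap, and they iterate it until a repetition occurs in
order to find the smallest parabolic subgroup containing a given element.
Cumplido \cite{Cumplido} showed that the minimal standardizer of a parabolic
subgroup can be read from the reduced fraction of its central Garside element.
Her theorem contains the case of Proposition~\ref{key} in which $z$ is conjugate
to $(\sigma_1\sigma_2)^3$. The new point is that one swap is still enough when
$z$ is an almost arbitrary element of a conjugate of $H$.

\section{Proposition \ref{key} implies Theorem \ref{main}}\label{S:deduce}

Arrange $S$ so that the horizontal diameter of $D_4$ becomes the equator, with
the punctures equally spaced along it. Let $\rho$ be the rotation sending each
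puncture $j$ to $j+1$ modulo $5$. The linking number of the first two strands is
a homomorphism $\lk\colon P_4\to\mathbb Z$ with $\lk(\Delta^2)=1$. By (a), $\pi$
restricts to an isomorphism from $\ker\lk$ to $\PMod(S)$. We may therefore
define homomorphisms $\theta_0,\dots,\theta_4\colon P_4\to P_4$ by
$$\pi(\theta_i(w))=\rho^{-i}\,\pi(w)\,\rho^{i},\qquad \lk(\theta_i(w))=0 .$$
For any $x\in B_4$ the braid $x^{12}$ is pure, and we put
$$x_i=\theta_i(x^{24})=\theta_i(x^{12})^2\qquad(i=0,\dots,4).$$

\begin{lemma}\label{linear}
From a word of length $\mathfrak l$ for $x$, words for $x_0,\dots,x_4$ can be
computed in time $O(\mathfrak l)$.
\end{lemma}

\begin{proof}
This is Reidemeister--Schreier rewriting. For each of the $24$ permutations fix
a braid inducing it, taking the trivial braid for the identity. Write
$x^{24}=s_1\cdots s_m$ as a word of length $m=24\mathfrak l$, and let $t_k$ be
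the fixed braid with the same permutation as $s_1\cdots s_k$. Then $t_0=t_m=1$,
so $x^{24}$ is the product of the pure braids $t_{k-1}s_kt_k^{-1}$. These belong
to a finite list which does not depend on $x$. Store a word for the image under
$\theta_i$ of each member of the list, and substitute.
\end{proof}

We took a square in order to deal with the exceptions in Proposition~\ref{key}.

\begin{lemma}\label{square}
If $w\in P_4$ and $w^2$ is conjugate to $\sigma_1^p\sigma_2^q$, then $w^2$ is a
power of the Dehn twist along a curve surrounding two punctures.
\end{lemma}

\begin{proof}
After conjugating $w$ we have $w^2=\sigma_1^p\sigma_2^q$. This braid is pure, so
$p$ and $q$ are even. Deleting the fourth strand and applying (b), we find that
$A^{p/2}B^{q/2}$ is a square in the free group on $A$ and $B$. A cyclically
reduced word representing a square consists of two identical halves, so $p=0$ or
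$q=0$.
\end{proof}

\begin{lemma}\label{criterion}
A braid $x\in B_4$ is periodic if and only if $x_0=1$. If $x$ is not periodic,
then it is reducible if and only if $\phi(x_i)\in H\cup H'$ for some $i$.
\end{lemma}

\begin{proof}
Let $f=\pi(x^{24})$. By (a), $x$ is periodic if and only if $f=1$, that is,
$x_0=1$. Assume from now on that $f\ne1$.

If $\phi(x_i)\in H\cup H'$, then $\phi(x_i)$ preserves a curve. Hence so do $x_i$,
$f$ and $x^{24}$. Thus $x$ is not pseudo-Anosov, and it is reducible.

Conversely, let $x$ be reducible. Then $x^2$ preserves a curve, and so does $f$.
Choose a curve $\mathcal C$ preserved by $f$, with the proviso that
\emph{if $f$ is a power of a Dehn twist, then $\mathcal C$ is the twisting
curve}. This is unambiguous by (d). The two punctures cut off by $\mathcal C$ in
$S$ differ by $\pm1$ or $\pm2$ modulo $5$. So for some $i$ the curve
$\mathcal C'=\mathcal C*\rho^i$ cuts off a pair $\{5,j\}$ with $j\in\{1,2\}$. In
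the disk, $\mathcal C'$ surrounds the three punctures other than $j$, and it is
preserved by $x_i$. We check that Proposition~\ref{key} applies to $x_i$.

Let $g$ be a braid sending $\mathcal C'$ to the circle around $1,2,3$. By (c),
$g^{-1}x_ig=y\Delta^{2k}$ with $y\in H$. In this pure braid the fourth strand has
linking number $k$ with every other strand, so the same holds for strand $j$ of
$x_i$. Since $j\in\{1,2\}$, we get $k=\lk(x_i)=0$. Thus $x_i$ is conjugate to an
element of $H$.

Suppose that $x_i$ were conjugate to some $\sigma_1^p\sigma_2^q$. By
Lemma~\ref{square}, it would be a power of the twist along a curve $\mathcal C''$
surrounding two punctures. Then $f$ would be a power of the twist along
$\mathcal C''*\rho^{-i}$, and the proviso would give $\mathcal C'=\mathcal C''$.
This is impossible, as $\mathcal C'$ surrounds three punctures. Hence
$\phi(x_i)\in H\cup H'$ by Proposition~\ref{key}.
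\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a word of length $\mathfrak l$ for $x$, proceed as follows.
\begin{itemize}
\item[1.] Compute words for $x_0,\dots,x_4$, and their reduced fractions
$a_i^{-1}b_i$.
\item[2.] If $a_0=b_0=1$, answer ``periodic'' and stop.
\item[3.] Compute the reduced fractions of the five braids $b_ia_i^{-1}$. If one
of them omits $\sigma_1$ or omits $\sigma_3$, answer ``reducible''. Otherwise
answer ``pseudo-Anosov''.
\end{itemize}
The answer is correct by Lemma~\ref{criterion} and (e). By Lemma~\ref{linear} and
Theorem~\ref{fractions}, all the words involved have length $O(\mathfrak l)$, and
the total time is $O(\mathfrak l^2)$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{S:proof}

\subsection{Outline of the proof, notation}
We shall write $z=u^{-1}(a^{-1}b)u$, where $a^{-1}b$ is a reduced fraction in $H$
or $H'$ and $u$ is positive and as short as possible. This choice of $u$ is
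modelled on the minimal standardizers of \cite{LeeLee,Cumplido}. We then show
that the fraction $(au)^{-1}(bu)$ is already reduced, so that $u$ cancels when we
swap.

Put $\delta=\sigma_3\sigma_2\sigma_1$. The braid relations give
$\sigma_i\delta=\delta\sigma_{i+1}$ for $i=1,2$, and hence
$\delta^{-1}H\delta=H'$.

\subsection{The first letters of $au$}
The next proof pushes a prefix through a word one letter at a time, a technique
going back to \cite{Garside,BS}.

\begin{lemma}\label{letters}
Let $a\in H^+$, and let $u$ be a positive braid which has none of $\sigma_1$,
$\sigma_2$, $\delta$ as a prefix.
\begin{itemize}
\item[(i)] If $\sigma_i\pre au$ with $i\in\{1,2\}$, then $\sigma_i\pre a$.
\item[(ii)] If $\sigma_3\pre au$, then $a=\sigma_1^p\sigma_2^q$ for some
$p,q\geqslant0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $a\vee\sigma_i=ac$. As positive 3-braids, $a$ and $\sigma_i$ have a
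common multiple in $H^+$, so $c\in H^+$. From $ac\pre au$ we get $c\pre u$. As
neither $\sigma_1$ nor $\sigma_2$ is a prefix of $u$, this forces $c=1$.

(ii) For $i=1,2$, the braid $\sigma_i\delta=\delta\sigma_{i+1}$ is a common
multiple of $\sigma_i$ and $\delta$ which is one letter longer than $\delta$.
Moreover $\sigma_i$ is not a prefix of $\delta$, since no braid relation applies
to the word $\sigma_3\sigma_2\sigma_1$. Hence
$\sigma_i\vee\delta=\sigma_i\delta$. We also have
$$\sigma_1\vee\sigma_3\sigma_2=(\sigma_1\vee\sigma_3)\vee\sigma_3\sigma_2
  =\sigma_3(\sigma_1\vee\sigma_2)=\sigma_1\delta .$$
Together with $\sigma_1\vee\sigma_3=\sigma_1\sigma_3$ and
$\sigma_2\vee\sigma_3=\sigma_2\sigma_3\sigma_2$, these equalities show that for
every positive braid $v$,
\begin{align}
\sigma_3\pre\sigma_1v\quad&\Longrightarrow\quad\sigma_3\pre v,\label{r1}\\
\sigma_3\pre\sigma_2v\quad&\Longrightarrow\quad\sigma_3\sigma_2\pre v,\label{r2}\\
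\sigma_3\sigma_2\pre\sigma_1v\quad&\Longrightarrow\quad\delta\pre v,\label{r3}\\
\delta\pre\sigma_iv\quad&\Longrightarrow\quad\delta\pre v\qquad(i=1,2).\label{r4}
\end{align}
If $a$ does not have the stated form, then $a=\sigma_1^p\sigma_2^q\sigma_1a'$
with $p\geqslant0$, $q\geqslant1$ and $a'\in H^+$. Start from $\sigma_3\pre au$.
Applying \eqref{r1} $p$ times and \eqref{r2} $q$ times gives
$\sigma_3\sigma_2\pre\sigma_1a'u$. By \eqref{r3}, $\delta\pre a'u$. Applying
\eqref{r4} to each letter of $a'$ gives $\delta\pre u$, a contradiction.
\end{proof}

\subsection{End of the proof}
Let $z$ be as in Proposition~\ref{key}. A conjugating element can be multiplied
by any power of $\Delta^2$, so there are positive braids $u$ such that
$y=uzu^{-1}$ lies in $H\cup H'$. Choose one with as few letters as possible.
Conjugation by $\Delta$ permutes the generators, so it commutes with $\phi$, and
it exchanges $H$ and $H'$. We may therefore assume that $y\in H$.

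None of $\sigma_1,\sigma_2,\delta$ is a prefix of $u$. Indeed, if $u=tv$ with $t$
one of these three braids and $v$ positive, then
$vzv^{-1}=t^{-1}yt\in H\cup H'$, and $v$ is shorter than $u$.

Let $a^{-1}b$ be the reduced fraction of $y$. By (e) we have $a,b\in H^+$. We
claim that
$$z=(au)^{-1}(bu)$$
is the reduced fraction of $z$. If not, some $\sigma_i$ is a prefix of both $au$
and $bu$. If $i\in\{1,2\}$, then $\sigma_i$ is a prefix of both $a$ and $b$ by
Lemma~\ref{letters}(i), which is impossible. If $i=3$, then
Lemma~\ref{letters}(ii) gives $a=\sigma_1^p\sigma_2^q$ and
$b=\sigma_1^r\sigma_2^s$. In that case
$y=\sigma_2^{-q}\sigma_1^{r-p}\sigma_2^{s}$ is conjugate to
$\sigma_1^{r-p}\sigma_2^{s-q}$, contrary to the hypothesis on $z$. This proves
the claim, and consequently
$$\phi(z)=(bu)(au)^{-1}=ba^{-1}\in H .$$
This completes the proof of Proposition~\ref{key}, and with it that of
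Theorem~\ref{main}.\qed

\section{Examples and remarks}\label{S:examples}

Nothing in this section is needed for the proof. The first example shows that a
swap can produce a round curve where passing to the super summit set does not.

\begin{example}
According to \cite[Example 4.1]{CW}, the braid
$$x=\sigma_1\sigma_2\sigma_3\sigma_2\cdot\sigma_2\sigma_1\sigma_3\cdot
    \sigma_3\sigma_1\cdot\sigma_3\sigma_2\sigma_1\cdot\sigma_1$$
is reducible and belongs to its super summit set, but has no round reduction
curve. Its third strand crosses each of the others twice, so we remove one full
twist. The reduced fraction of the result is
$$\Delta^{-2}x=(\sigma_2\sigma_3^2\cdot\sigma_1\sigma_2)^{-1}
               (\sigma_3^2\sigma_2^2\cdot\sigma_1\sigma_2).$$
The common ending $\sigma_1\sigma_2$ cancels in the swap, which is
$\sigma_3^2\sigma_2^2\sigma_3^{-2}\sigma_2^{-1}\in H'$.
\end{example}

The second example shows that Proposition~\ref{key} fails without its second
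hypothesis.

\begin{example}
Let $u=\sigma_3\sigma_2$ and $z=u^{-1}(\sigma_2^{-1}\sigma_1)u$. The reduced
fraction of $z$ is $(\sigma_2\sigma_3)^{-1}(\sigma_1\sigma_2)$, so
$\phi(z)=\sigma_1\sigma_2\sigma_3^{-1}\sigma_2^{-1}$. This braid moves the first
strand to the fourth position, so it lies in neither $H$ nor $H'$.
\end{example}

\begin{remark}
The table in the proof of Lemma~\ref{linear} can be made explicit. The group
$P_4$ is generated by $\Delta^2$ and
$$T_1=\sigma_1^2,\quad T_2=\sigma_2^2,\quad T_3=\sigma_3^2,\quad
  T_4=(\sigma_1\sigma_2)^3,\quad T_5=(\sigma_2\sigma_3)^3 .$$
With indices modulo $5$, the mapping class $\pi(T_k)$ is the twist along the
circle cutting off the punctures $k$ and $k+1$. Hence $\theta_i(\Delta^2)=1$,
while $\theta_i(T_k)$ equals $T_{k+i}\Delta^{-2}$ if $k+i\equiv1$ or $4$, and
$T_{k+i}$ otherwise.
\end{remark}

\begin{remark}
In the reducible case the algorithm also provides a curve. If $b_ia_i^{-1}$ lies
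in $H$ or $H'$ and $\mathcal C$ is the corresponding circle, then $x^{24}$
preserves $(\mathcal C*a_i)*\rho^{-i}$.
\end{remark}

\end{document}
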